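# The diameter of the random spanning tree in random environment at every temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors and for all $\beta\ge0$, the diameter of the random spanning tree of $K_n$ with conductances $e^{-\beta\omega_e}$, where the $\omega_e$ are independent and uniform on $[0,1]$. The diameter has order $n^{1/3}+n/\sqrt{n+\beta}$. This proves a conjecture of Makowiec, Salvi and Sun, with no logarithmic corrections. We also show that the tree has the same Gromov–Hausdorff scaling limit as the minimum spanning tree whenever $\beta\gg n^{4/3}$.

## 1. Introduction

Give the edges of the complete graph on $V=\{1,\dots,n\}$ independent labels $\omega_e$, uniform on $[0,1]$. Given the labels, choose a spanning tree $T$ with probability proportional to $\prod_{e\in T}e^{-\beta\omega_e}$. We write $\mathbb P$ for the joint law of $(\omega,T)$. The model interpolates between the uniform spanning tree at $\beta=0$ and the minimum spanning tree $T^{\min}$ at $\beta=\infty$.

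**Previous results.** Makowiec, Salvi and Sun [MSS, Theorem 1.1] proved that $\operatorname{diam}T$ has order

- $n^{1/2}$ if $\beta\le n/(C_*\log n)$, for a suitable constant $C_*$;
- $n^{1/3}$ if $\beta\ge n^{4/3}\log n$.

Kúsz [K] independently obtained essentially the same result, and showed that $T=T^{\min}$ with high probability if $\beta\gg n^2\log n$. Both papers leave the intermediate range open. For $\beta=n^{1+\gamma+o(1)}$ with $0<\gamma<1/3$, [MSS, Conjecture 1.3] predicts diameter $n^{(1-\gamma)/2+o(1)}$. To my knowledge these remain the best results on the diameter in this model. Related later work treats a different two-weight environment [DM] and lower bounds for transitive networks [C].

**New results.** Put
$$D(n,\beta)=n^{1/3}+\frac{n}{\sqrt{n+\beta}}\asymp\begin{cases}n^{1/2},&\beta\le n,\\ n/\sqrt\beta,&n\le\beta\le n^{4/3},\\ n^{1/3},&\beta\ge n^{4/3}.\end{cases}$$

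**Theorem 1.** *For every $\delta>0$ there is $C$ such that, for all $n\ge2$ and all $\beta\ge0$,*
$$\mathbb P\big(C^{-1}D(n,\beta)\le\operatorname{diam}T\le C\,D(n,\beta)\big)\ge1-\delta .$$

This proves the conjecture with constants in place of the factors $n^{o(1)}$. It also removes the logarithms from both previously known thresholds.

**Theorem 2.** *If $\beta/n^{4/3}\to\infty$, then $n^{-1/3}d_{\rm GH}(T,T^{\min})\to0$ in probability. Hence $n^{-1/3}T$ converges in distribution, in the Gromov–Hausdorff sense, to the scaling limit of the minimum spanning tree constructed in [ABGM].*

By Theorem 1, this convergence fails when $\beta=o(n^{4/3})$.

**Outline.** Let $\eta\asymp\min(1,n/\beta)$. The edges with labels below $(1-\eta)/n$ form about $N=\eta^3n$ components of size $\eta^{-2}$. Crossing one of them takes about $\eta^{-1}$ steps. We show that the longest path of $T$ crosses about $\sqrt N$ of them, in agreement with the heuristic of [MSS].

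The whole network need not be an expander, so Section 3 proves estimates that require expansion only on a subset of the vertices. Its main tool is a determinant inequality for the capacity of loop-erased walk. Sections 4 and 5 treat small scales and high disorder. Sections 6–8 apply Section 3 to the remaining range.

The use of capacity follows [PR, MNS], and approximation by subtrees spanned by random points goes back to [A1]. The layers in Section 4 are adapted from [ABR], as in [MSS, K].

## 2. Standard tools

Paths are self-avoiding, $|\pi|$ is the number of edges of $\pi$, and $\operatorname{lp}(H)$ is the length of the longest path in $H$. The path in $T$ from $u$ to $v$ is $[u,v]$. We use the Harris and BK inequalities freely. The notation $O_{\mathbb P}$ means bounded in probability.

### Networks

For a finite connected network with conductances $c_e$ and Laplacian $\Delta$, let
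$$\mathcal E(g)=\langle g,\Delta g\rangle=\sum_{xy}c_{xy}(g(x)-g(y))^2 .$$
Let $\mathcal E_H$ be the same sum restricted to the edges of $H$. For a path $\pi$ from $x$ to $y$, Cauchy–Schwarz gives
$$(g(x)-g(y))^2\le\Big(\sum_{e\in\pi}c_e^{-1}\Big)\mathcal E_\pi(g).\tag{1}$$

We use three facts about the weighted spanning tree; see [LP, Chapter 4] and [LL, Chapter 9].

**(T1)** Given the subtree $\Gamma$ spanned by some prescribed vertices, the path from a further vertex to $\Gamma$ is a loop-erased random walk (Wilson's algorithm).

**(T2)** Let $S$ and $\Gamma\neq\emptyset$ be vertex sets. Let $Z_\Gamma(t)$ be the determinant of $\Delta+t\mathbf 1_S$ with the rows and columns of $\Gamma$ deleted. The walk with jump rates $c_{xy}$, killed at rate $t$ on $S$, reaches $\Gamma$ alive with loop erasure $\pi$ with probability $\big(\prod_{e\in\pi}c_e\big)Z_{\Gamma\cup\pi}(t)/Z_\Gamma(t)$.

**(T3)** For a path $\pi$, the probability of $\pi\subset T$ is nonincreasing in $c_f$ for each $f\notin\pi$. This follows from Kirchhoff's formula and Rayleigh monotonicity, by contracting the edges of $\pi$ one at a time.

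### Random graphs

Let $\mathcal C$ be the component of a fixed vertex in $G(n,p)$, and let $\chi(p)=\mathbb E|\mathcal C|$. If $X_s$ counts the vertices in components of size at least $s$, then BK gives
$$\mathbb EX_s^2\le(\mathbb EX_s)^2+n\chi(p).\tag{2}$$
The following statements hold for large $n$.

**(R1)** If $np\le1-\lambda$, then $\chi(p)\le1/\lambda$. If $np\le1+\lambda$ and $\lambda^3n\ge1$, then $\chi(p)\le C\lambda^2n$ [JW, Theorem 2.3(i)].

**(R2)** If $np\le1+\lambda$ with $\lambda\ge0$, then $\mathbb P(|\mathcal C|\ge s)\le C(\lambda+s^{-1/2})$. If $np=1-\lambda$ with $n^{-1/3}\le\lambda\le1/2$, then $\mathbb P(|\mathcal C|\ge s)\ge cs^{-1/2}$ for $1\le s\le\lambda^{-2}$. These are the usual branching-process bound and the count of tree components with size in $[s,2s]$.

**(R3)** If $np=1+\lambda$ with $n^{-1/3}\le\lambda\le\log^4n$, then the largest component misses at most $n/(1+1.5\lambda)$ vertices, with probability at least $1-C/(n\min(\lambda,1)^3)$.

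For $\lambda\le20$, (R3) follows from [JW, Theorem 2.3(ii)]. That result says that the size is within any fixed relative error of $\theta n$ with probability at least $1-e^{-c\lambda^3n}$ when $\lambda^3n$ is large. Here $\theta>0$ solves $1-\theta=e^{-(1+\lambda)\theta}$, and $1-\theta\le(1+\lambda)^{-2}$.

For $\lambda>20$, failure gives a union of components of some size $k\in[n/(1+1.5\lambda),n/2]$. This has probability at most $\sum_k\big(e(1+1.5\lambda)e^{-\lambda/2}\big)^k=o(1/n)$.

**(R4)** If $np=1+xn^{-1/3}$ with $x$ fixed, then the largest component has diameter of order $n^{1/3}$ in probability [NP]. Its surplus, the number of edges outside a spanning tree, is $O_{\mathbb P}(1)$ [A2].

**Lemma 3.** *Consider $G(m,p)$ with $m\le n$, $mp\le1-\sigma$, $p\le\sigma/2$ and $\sigma^3n\ge2$.*

*(a) The union of the components of $k$ given vertices has size $Y$ satisfying $\mathbb Ee^{tY}\le(1+2t/\sigma)^k$ for $0\le t\le\sigma^2/2$.*

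*(b) With probability at least $1-C/(\sigma^3n)$, all components have size at most $C\sigma^{-2}\log(\sigma^3n)$ and all paths have length at most $C\sigma^{-1}\log(\sigma^3n)$.*

*(c) The expected number of edges lying on cycles is at most $1/\sigma$.*

*Proof.* (a) Dominate by $k$ independent $\mathrm{Bin}(m,p)$ branching processes. The moment generating function of one total progeny is the least solution $x\ge1$ of $x=e^t(1+p(x-1))^m$. At $x=1+z$ with $z=2t/\sigma$, the right side is at most $e^{z-t}\le e^{z-z^2/2}\le1+z$. So the least solution is at most $1+z$.

(b) By (a) and Markov's inequality, a component of size at least $s$ exists with probability at most $(n/s)\,\sigma/(e^{\sigma^2s/2}-1)$. This gives the size bound.

Let $u_r$ be the probability that a given vertex starts a path of length $r$, and put $\mu=1-\sigma/2$. Condition on the graph without that vertex and use Jensen's inequality to get
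$$u_r\le1-e^{-\mu u_{r-1}}\le\frac{\mu u_{r-1}}{1+\mu u_{r-1}/2}.$$
Hence $1/u_r\ge\frac12\sum_{i<r}\mu^{-i}\ge\frac r2\mu^{-(r-1)/2}$. A path of length $3r$ contains $r$ vertices that each start two edge-disjoint paths of length $r$. By BK, such a path exists with probability at most $nu_r^2/r\le Cnr^{-3}e^{-\sigma r/2}$. This gives the length bound.

(c) The expectation is at most $\sum_{k\ge3}(mp)^k/2$. ∎

## 3. Networks with an expanding subset

In this section the network is deterministic. Let $S$ be a set of $M$ vertices, and write $\bar g$ for the average of $g$ over $S$. Assume that
$$\sum_{a\in S}(g(a)-\bar g)^2\le A\,\mathcal E(g)\quad\text{for all }g.\tag{P}$$
Put $\alpha=A+1$. The *capacity* of a nonempty vertex set $\Gamma$ is
$$\kappa(\Gamma)=\min\Big\{\mathcal E(g)+\sum_{a\in S}g(a)^2:\ g=1\text{ on }\Gamma\Big\}.$$
It increases with $\Gamma$ and is at most $M$. If $g$ vanishes on $\Gamma$, the test function $1-g/\bar g$ shows that
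$$\bar g^2\le\alpha\,\mathcal E(g)/\kappa(\Gamma).\tag{3}$$

**Lemma 4.** *Suppose $\rho M\ge4$ and $\kappa(\Gamma)\le\rho M/2$. Let $\Gamma'$ be the union of $\Gamma$ and a loop-erased walk to $\Gamma$ from a uniform vertex of $S$. Then*
$$\mathbb P\big(\kappa(\Gamma')^2\le\kappa(\Gamma)^2+\rho M\big)\le9\alpha^3\rho .$$

*Proof.* Write $\kappa,\kappa'$ for the two capacities. Invert $\Delta+\mathbf 1_S$ on the complement of $\Gamma$, extend by zero, and let $\mathsf G_\Gamma$ be the $S\times S$ block. Put $L_\Gamma=\mathrm{Id}-\mathsf G_\Gamma$. Then
$$\langle\phi,L_\Gamma\phi\rangle=\min_{g|_\Gamma=0}\Big\{\mathcal E(g)+\sum_{a\in S}(g(a)-\phi(a))^2\Big\},\qquad\langle\mathbf 1,L_\Gamma\mathbf 1\rangle=\kappa .$$

Let $\mu_1\le\mu_2\le\dots$ be the eigenvalues of $L_\Gamma$, and let $\|\cdot\|$ be the $\ell^2(S)$ norm. For $\phi\perp\mathbf 1$ we have $\|\phi\|\le\|g-\bar g\|+\|\phi-g\|$. For general $\phi$ we have $\|\phi\|\le\|g\|+\|\phi-g\|$, and $\|g\|^2\le(A+\alpha M/\kappa)\mathcal E(g)$ by (P) and (3). Cauchy–Schwarz and the test vector $\mathbf 1$ therefore give
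$$\mu_2\ge\frac1\alpha,\qquad\frac{\kappa}{2\alpha M}\le\mu_1\le\frac\kappa M.\tag{4}$$

Let $\mu_i'$ be the eigenvalues of $L_{\Gamma'}$. The matrix $L_{\Gamma'}-L_\Gamma$ is positive semidefinite by the variational formula. Its entries are nonnegative, because Green functions decrease when the absorbing set grows. Thus $\mu_i'\ge\mu_i$ and
$$\sum_i(\mu_i'-\mu_i)\le\langle\mathbf 1,(L_{\Gamma'}-L_\Gamma)\mathbf 1\rangle=\kappa'-\kappa.\tag{5}$$

Fix $t\in(0,1]$ and put $\psi(\mu)=1-t+t/\mu$. Since $Z_\Gamma(t)=Z_\Gamma(1)\det(\mathrm{Id}-(1-t)\mathsf G_\Gamma)$, we have $Z_\Gamma(t)/Z_\Gamma(0)=\prod_i\psi(\mu_i)$.

Let $h(a)$ be the probability that the walk from $a$, killed at rate $t$ on $S$, reaches $\Gamma$. Comparing (T2) at $t$ and at $0$ gives
$$\mathbb E\prod_i\frac{\psi(\mu_i')}{\psi(\mu_i)}=\bar h.\tag{6}$$
The function $h$ minimises $\mathcal E(g)+t\|g\|^2$ subject to $g|_\Gamma=1$, and the minimum equals $tM\bar h$. Hence $\bar h\le\min(1,\kappa/(tM))$. With (4), this gives $\psi(\mu_1)\bar h\le3\alpha$.

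Also $\psi(\mu_1')\ge tM/\kappa'$, and $|(\log\psi)'|\le t\alpha^2$ on $[1/\alpha,1]$. So (5) and (6) yield
$$\mathbb E\Big[\frac{tM}{\kappa'}\,e^{-t\alpha^2(\kappa'-\kappa)}\Big]\le3\alpha .$$
Put $z=\sqrt{\kappa^2+\rho M}\le\rho M$ and take $t=z/(\alpha^2\rho M)$. If $\kappa'\le z$, then $\kappa'-\kappa\le\rho M/z$, and the integrand is at least $1/(e\alpha^2\rho)$. Markov's inequality completes the proof. ∎

In particular, for any vertex $v$, a uniform $u\in S$, and $\rho M\ge4$,
$$\mathbb P\big(\kappa([u,v])\le\sqrt{\rho M}\big)\le9\alpha^3\rho.\tag{7}$$
Indeed, either Lemma 4 applies to $\Gamma=\{v\}$, or the event is empty.

**Proposition 5.** *Give the edges lengths $\nu(e)\ge0$, and put $m(a)=\sum_{e\ni a}c_e\nu(e)$. Assume (P) and:*

*(i) $\sum_am(a)\le AM$;*

*(ii) $\sum_am(a)(g(a)-\bar g)^2\le M^{1/4}\mathcal E(g)$ for all $g$;*

*(iii) $\nu\le M^{1/4}$, and $m(a)\ge\exp(-M^{1/5})$ whenever $m(a)>0$.*

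*Then, as $M\to\infty$ with $A$ fixed, the $\nu$-diameter of the weighted spanning tree is $O_{\mathbb P}(\sqrt M)$, uniformly over such networks.*

*Proof.* **One branch.** Fix $\Gamma\ne\emptyset$. By (P), (i), (ii) and (3), every $g$ vanishing on $\Gamma$ satisfies
$$\sum_a(m+\mathbf 1_S)(a)\,g(a)^2\le\Lambda\,\mathcal E(g),\qquad\Lambda=\Lambda(\Gamma):=2M^{1/4}+2A+\frac{2\alpha^2M}{\kappa(\Gamma)}.$$
Put $t=1/(2\Lambda)$. Define $1+\phi(a)=\mathbb E_a\prod(1+t\nu(e))$, where the product runs over the steps of the walk from $a$ until it hits $\Gamma$.

Let $\mathsf B_{xy}=c_{xy}\nu(xy)$, so that $|\langle g,\mathsf Bg\rangle|\le\sum mg^2$. On functions vanishing on $\Gamma$, the operator $t\Delta^{-1}\mathsf B$ therefore has energy norm at most $1/2$. Expanding the product shows that $\phi$ is finite, and $\Delta\phi=t\mathsf B\phi+tm$ off $\Gamma$. Pairing with $\phi$ gives
$$\mathcal E(\phi)\le\tfrac12\mathcal E(\phi)+t\sqrt{AM\Lambda\,\mathcal E(\phi)}.$$
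Thus $\mathcal E(\phi)\le AM/\Lambda$. Since $t\nu\le1$, we have $1+t\nu\ge e^{t\nu/2}$. We conclude that
$$\mathbb P_a(\text{the walk to }\Gamma\text{ has }\nu\text{-length}>r)\le(1+\phi(a))e^{-r/(4\Lambda)},\qquad\sum(m+\mathbf 1_S)\phi^2\le AM.\tag{8}$$
In particular $\bar\phi\le\sqrt A$.

**Growth of capacity.** Let $u_0,u_1,\dots$ be independent uniform vertices of $S$, and let $\Gamma_k$ be the subtree spanned by $u_0,\dots,u_k$. Take $\rho=1/(18\alpha^3)$. Until $\kappa$ exceeds $\rho M/2$, each step raises $\kappa^2$ by at least $\rho M$ with conditional probability at least $1/2$, by (T1) and Lemma 4. Hoeffding's inequality gives
$$\mathbb P\big(\kappa(\Gamma_k)^2<\rho Mk/4\big)\le e^{-k/8}\qquad(k\le\sqrt M).$$
Use this for large $k$, and use (7) with $\kappa(\Gamma_k)\ge\kappa(\Gamma_1)$ for bounded $k$. For each $\delta>0$ we obtain $C$ such that, with probability at least $1-\delta$,
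$$\Lambda(\Gamma_k)\le C\sqrt{M/k}\qquad\text{for all }1\le k\le\sqrt M.\tag{9}$$

**Chaining.** Suppose $\Gamma_k$ satisfies the bound in (9). For $k<i\le2k$, (8) gives
$$\mathbb P\big(\operatorname{dist}_\nu(u_i,\Gamma_k)>R\sqrt M\,k^{-1/4}\mid\Gamma_k\big)\le(1+\sqrt A)\,e^{-cRk^{1/4}}.$$
The sum over these $i$ and over powers of two $k$ tends to zero as $R\to\infty$. Let $k_*$ be the largest power of two not exceeding $\sqrt M$. Then all of $\Gamma_{k_*}$ lies within $\nu$-distance $O_{\mathbb P}(\sqrt M)$ of $\Gamma_1$.

The $\nu$-length of $\Gamma_1$ equals $\operatorname{dist}_\nu(u_0,[u_1,u_2])+\operatorname{dist}_\nu(u_1,[u_0,u_2])$. Each term has the law of $\operatorname{dist}_\nu(u_2,\Gamma_1)$, so this length is also $O_{\mathbb P}(\sqrt M)$.

Finally, (9) gives $\Lambda(\Gamma_{k_*})\le CM^{1/4}$. At most $AMe^{M^{1/5}}$ vertices have $m(a)>0$, and each has $\phi(a)^2\le AMe^{M^{1/5}}$. By (8), with conditional probability $1-o(1)$ they all lie within $\nu$-distance $\sqrt M$ of $\Gamma_{k_*}$. A nonzero $\nu$-diameter is attained between two such vertices. ∎

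## 4. Layers of the environment

Fix a large absolute constant $K$. We work in one of two settings:

- **(I)** $\eta=1$ and $d=n/\beta\in[K,C_*\log n]$;
- **(II)** $\eta\le1/K$, $d=K^2$ and $\beta\ge n/(d\eta)$.

Put $N=\eta^3n$. Except in Section 5, asymptotic notation and "with high probability" (whp) refer to $N\to\infty$, uniformly in the other parameters.

Let $G(p)$ be the graph of edges with label at most $p$, and put $p_0=(1-\eta)/n$. Call the components of $G(p_0)$ *blobs*. A blob is *big* if it has at least $\ell$ vertices. Here $\ell=1$ in (I), and $\ell=\lceil a_0\eta^{-2}\rceil$ in (II), where $a_0$ is a small absolute constant chosen before $K$.

Let $W$ be the union of the big blobs. In each big blob $B$ choose an independent uniform *base point* $o_B$, and let $S^*$ be the set of base points. Whp,
$$\eta n\le|W|\le C\eta n,\qquad cN\le|S^*|\le CN,\qquad\max_B|B|\le C\eta^{-2}\log N,\tag{10}$$
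with constants independent of $K$. In (II) we also have $|W|\ge2\eta n$ whp.

This is trivial in (I). In (II), (R2) gives $4\eta n\le\mathbb EX_\ell\le C\eta n$ for small $a_0$, and $\mathbb EX_{C'\ell}\le\eta n/2$ for large $C'$. By (2) and (R1), both variances are at most $n/\eta=o((\eta n)^2)$. This gives the first two estimates. The third is Lemma 3(b).

Set
$$\lambda_j=1.1^j\eta,\qquad\sigma_j=\min(\lambda_j,1)\quad(j\ge0),\qquad p_j=(1+\lambda_j)/n\quad(j\ge1).$$
Let $I$ be least with $1.1^I\ge\log^3N$, and let $J\ge I$ be least with $\lambda_J\ge\log^3n$. Note that $I=O(\log\log N)$. Let $V(p)$ be the set of vertices connected to $W$ in $G(p)$, and put
$$V_j=V(p_j),\qquad n_j=n-|V_j|,\qquad H_j=G(p_{j+2})[V\setminus V_j].$$

Let $\mathcal F_j$ be generated by $V_j$, the edges of $G(p_j)[V_j]$ with their labels, and the base points. These $\sigma$-fields increase with $j$. Given $\mathcal F_j$:

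- The labels between $V_j$ and its complement are independent and uniform on $(p_j,1]$.
- Independently, the labels inside $V\setminus V_j$ are independent uniform labels conditioned on the event $\mathcal D$ that they create no big blob.

By Harris's inequality, $H_j$ is conditionally dominated by $G(n_j,p_{j+2})$. Moreover, the labels of any $i$ edges inside $V\setminus V_j$ have conditional joint density at most $(1-p_0)^{-i}$. This is because the probability of $\mathcal D$ given those labels is largest when they all exceed $p_0$.

Let $\mathcal G_j\in\mathcal F_j$ be the event that $n_ip_{i+2}\le1-\sigma_i/10$ for all $i\le j$. On $\mathcal G_j$,
$$n_j\,\frac{p_{j+1}-p_j}{1-p_j}\le6\sigma_j.\tag{11}$$

**Lemma 6.** *Whp the following hold.*

*(a) $\mathcal G_J$ occurs, $V_J=V$, and $V_j$ contains the largest component of $G(p_j)$ for $1\le j\le J+1$.*

*(b) $V_I$ is connected in $G(p_I)$.*

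*(c) $r_*:=\operatorname{lp}(G(p_0))+\sum_{j\le J}(\operatorname{lp}(H_j)+1)\le C(\eta^{-1}\log N+\log^2n)$.*

*Proof.* The event $\mathcal G_0$ follows from the lower bound on $|W|$. On $\mathcal G_j$, apply Lemma 3(b) to $H_j$. Outside an event of probability $C/(\sigma_j^3n)$, its components have size $o(\sigma_jn)$, its paths have length at most $C\sigma_j^{-1}\log(\sigma_j^3n)$, and (R3) holds at $p_{j+1}$.

The largest component of $G(p_{j+1})$ is then too large to lie in $H_j$, so it lies in $V_{j+1}$. Therefore
$$n_{j+1}p_{j+3}\le\frac{1+1.21\lambda_{j+1}}{1+1.5\lambda_{j+1}}\le1-\frac{\sigma_{j+1}}{10},$$
and $\mathcal G_{j+1}$ holds. The failure probabilities sum to $o(1)$. The path bounds, together with Lemma 3(b) for $G(p_0)$, sum to (c). Also $G(p_J)$ is connected whp, which completes (a).

Given $G(p_0)$, pairs of big blobs are joined by edges of $G(p_I)$ independently, each with probability at least $c\log^3N/N$. There are of order $N$ big blobs, so (b) follows from the connectivity threshold for random graphs. ∎

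Call $(e,f)$ an *inversion* if $e\notin T$, the edge $f$ has the largest label on the $T$-path between the ends of $e$, and $\omega_f>\omega_e$. The next lemma replaces [MSS, Lemma 4.3] and avoids its loss of a power of $n$.

**Lemma 7.** *The expected number of inversions with $(\omega_e,\omega_f)$ in a set $\mathcal R\subset\{s<t\}$ is at most*
$$\iint_{\mathcal R}n^2\chi(t)^2e^{-\beta(t-s)}\,ds\,dt.\tag{12}$$
*Whp, for every $I\le j\le J$, vertices connected in $G(p_j)$ are connected in $T\cap G(p_{j+1})$.*

*Proof.* For fixed $e,f$, the map $T\mapsto T+e-f$ is injective. So, given the labels, $(e,f)$ is an inversion with probability at most $e^{-\beta(\omega_f-\omega_e)}$.

An inversion also requires two disjoint connections in $G(\omega_f)-e-f$ between the ends of $e$ and the ends of $f$. Condition on the two labels, apply BK, and sum over the four endpoints. This gives (12).

If the second assertion fails at $j$, there is an inversion with $\omega_e\le p_j$ and $\omega_f>p_{j+1}$. Substitute $t=(1+\eta y)/n$ in (12), and use (R1) and $\beta\ge n/(d\eta)$. The failure probability is at most
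$$CdN^2\int_{1.1^{j+1}}^\infty y^4e^{-y/(11d)}\,dy .$$
Since $1.1^I\ge\log^3N$ and $d=O(\log N)$, the sum over $j\ge I$ is $o(1)$. ∎

Suppose the conclusions of Lemmas 6 and 7 hold. For $I\le j<J$, a vertex of $V_{j+1}\setminus V_j$ is joined to $W$ in $T\cap G(p_{j+2})$. This path stays in $H_j$ until it reaches $V_j$. Together with Lemma 6(b), this gives
$$\max_v\operatorname{dist}_T(v,V_I)\le r_*,\qquad[u,v]\subset G(p_{I+1})[V_{I+1}]\quad\text{for all }u,v\in V_I.\tag{13}$$

## 5. High disorder

**Theorem 1 when $\beta\ge c_0n^{4/3}$, for any fixed $c_0>0$.** Fix $\delta>0$. Choose a large constant $N$ and put $\eta=(N/n)^{1/3}$. For large $n$ we are in setting (II), and Lemma 6 and (13) hold with probability at least $1-\delta$.

Both $p_I$ and $p_{I+1}$ lie in the critical window. The sets $V_I$ and $V_{I+1}$ span the corresponding largest components, so (R4) applies to them. Let $H=G(p_{I+1})[V_{I+1}]$, with surplus $s=O_{\mathbb P}(1)$.

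A path in $H$ uses at most $s$ edges outside a breadth-first spanning tree. By (13),
$$\operatorname{diam}T\le2r_*+(s+1)(2\operatorname{diam}H+1).$$

Conversely, let $\pi$ be a longest geodesic of $G(p_I)[V_I]$. Its vertices lie in one tree of $T\cap H$, so at most $s$ of its edges are missing from $T$. Hence $\operatorname{diam}T\ge(|\pi|-s)/(s+1)$. Both bounds have order $n^{1/3}$ in probability. ∎

**Proof of Theorem 2.** Keep $N$ fixed as above. An edge $e\in T^{\min}\setminus T$ does not have the largest label on any cycle, so it belongs to an inversion $(e,f)$. By (12) and (R1), such an edge with $\omega_e\le p_I$ exists with probability at most
$$\frac{n^2}{\beta}\int_0^1\chi(t)^2e^{-\beta(t-p_I)_+}\,dt\le C_N\frac{n^{4/3}}\beta\longrightarrow0 .$$
If there is no such edge, $T$ and $T^{\min}$ share a subtree spanning $V_I$.

The argument for (13) also applies to $T^{\min}$, because $T^{\min}\cap G(p)$ and $G(p)$ have the same components. So, with probability at least $1-\delta-o(1)$,
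$$d_{\rm GH}(T,T^{\min})\le2r_*\le C\big(n^{1/3}N^{-1/3}\log N+\log^2n\big).$$
Let $n\to\infty$ and then $N\to\infty$. ∎

## 6. A forest and an expander

To prove Theorem 1, it suffices to prove tightness of $\operatorname{diam}T/D$ and its reciprocal along a subsequence of any sequence $(n,\beta)$. Bounded $n$ is trivial. By [MSS, Theorem 1.1] and Section 5, we may assume that $\beta\ge n/(C_*\log n)$ and $\beta=o(n^{4/3})$.

If $\beta\le n/K$, use setting (I). Otherwise use setting (II) with $\eta=n/(K^2\beta)$. In both cases
$$\beta=\frac n{d\eta},\qquad N\to\infty,\qquad D(n,\beta)\asymp\frac{\sqrt N}\eta .$$
We assume this from now on. Rescaling all conductances does not change $T$, so take
$$c_e=c(\omega_e),\qquad c(p)=d^{-1}e^{-\beta(p-p_0)}.$$

### The forest

Start with the minimum spanning tree of each blob. Scan the edges with label above $p_0$ in increasing order.

- If both ends of $f$ are already connected to $W$ by edges of smaller label, call $f$ a *link* and do not add it.
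- Otherwise add $f$, unless it closes a cycle.

This produces a spanning forest $F$. Each of its trees, called a *cell*, contains exactly one big blob. Every edge between different cells is a link.

Let $P_a$ be the path in $F$ from $a$ to the base point of its cell. If $a\in V(p)$ with $p\ge p_0$, then $P_a\subset G(p)$, and $P_a$ is determined by the labelled graph $G(p)[V(p)]$ and the base points. Define
$$\xi_p(\pi)=\sum_{e\in\pi}\big(\eta+e^{\beta(\omega_e-p)}\big),\qquad w_p(a)=1+\xi_p(P_a),\qquad\Sigma_k(p)=\sum_{a\in V(p)}w_p(a)^k .$$
Thus $w_p(a)$ controls both the length and the resistance of $P_a$:
$$|P_a|\le\frac{w_p(a)-1}\eta,\qquad\sum_{e\in P_a}c_e^{-1}\le\frac{w_p(a)-1}{c(p)}.\tag{14}$$

**Lemma 8.** *For each integer $k\ge0$ there is $C_k$ such that $\mathbb E\Sigma_k(p_0)\le C_k\eta n$ and*
$$\mathbb E[\mathbf 1_{\mathcal G_j}\Sigma_k(p)]\le C_k^{j+2}\eta n\qquad(j\le I,\ p_j\le p\le p_{j+1}).$$

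*Proof.* In (I) we have $w_p\equiv1$, so assume (II). For a label uniform on $[0,p]$, a summand of $\xi_p$ lies in $[0,2]$ and has mean at most $\eta+1/(\beta p)\le C\eta$. A sum of $i$ independent such terms has $k$th moment at most $C_k(1+\eta i)^k$.

Work on $\mathcal G_j$ and fix $z\notin V_j$. Sum over the paths $\pi$ from $z$ in $G(p)[V\setminus V_j]$. The density bound of Section 4 gives
$$\mathbb E\Big[\sum_\pi(3+\xi_p(\pi))^k\Bigm|\mathcal F_j\Big]\le C_k\sum_{i\ge0}\Big(1-\frac{\sigma_j}{20}\Big)^i(1+\eta i)^k\le\frac{C_k}{\sigma_j}.\tag{15}$$

The same count bounds the unconditional sum over paths from a fixed vertex in $G(p_0)$ by $C_k/\eta$. Given the labels, each vertex is a base point with probability at most $1/\ell$. Hence $\mathbb E\Sigma_k(p_0)\le C_kn/(\ell\eta)\le C_k\eta n$.

If $a\in V(p)\setminus V_j$, then $P_a$ consists of a path $\pi$ outside $V_j$, an edge $za'$ with $a'\in V_j$, and $P_{a'}$. Moreover $w_p(a)\le w_{p_j}(a')(3+\xi_p(\pi))$. Summing over $a'$, $z$ and $\pi$ with (11) and (15) gives
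$$\mathbb E[\Sigma_k(p)\mid\mathcal F_j]\le C_k\Sigma_k(p_j)\quad\text{on }\mathcal G_j.$$
Induction on $j$ completes the proof. ∎

### The expander

**Lemma 9.** *Whp there is $S\subset S^*$ with $|S|\ge|S^*|/3$ that satisfies (P) with $A=O_{\mathbb P}(1)$. It is determined by the base points and the labelled graph $G(p_0+1/\beta)$.*

*Proof.* Put $A'=4\Sigma_1(p_0)/(\ell|S^*|)=O_{\mathbb P}(1)$. At least half of the big blobs contain $\lceil\ell/2\rceil$ vertices with $w_{p_0}\le A'$. Let $M_1$ be the number of these blobs, and select such a set of vertices in each.

Join two of these blobs if some edge between their selected sets has label at most $p_0+1/\beta$. Conditionally, this auxiliary graph is $G(M_1,d'/M_1)$ with $d'\asymp M_1\ell^2/\beta\asymp d$. The constants here are independent of $K$, so $d'$ is large.

By Chernoff bounds and a union bound over at most $3^{M_1}$ pairs of sets, whp:

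- the graph has at most $d'M_1$ edges;
- any two disjoint sets of size at least $M_1/10$ are joined by at least $d'M_1/200$ edges.

We now apply a standard pruning argument. Delete the vertices of degree above $20d'$, of which there are at most $M_1/10$. Then repeatedly delete any set $X$ that contains at most half of the remaining vertices and has fewer than $d'|X|/200$ edges to the other remaining vertices.

Suppose these sets reach total size $M_1/10$. At the first such time at least $0.4M_1$ vertices remain, which contradicts the second property. So the process ends with at least $0.8M_1$ vertices. Let $S$ consist of their base points.

The remaining graph has degrees at most $20d'$ and edge expansion at least $d'/200$. Cheeger's inequality gives
$$\sum_{a\in S}(g(a)-\bar g)^2\le\frac Cd\sum_{B\sim B'}\big(g(o_B)-g(o_{B'})\big)^2 .$$
If the edge $f$ realises $B\sim B'$, then (1) and (14) bound the corresponding summand by
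$$Cd\,\mathcal E_f(g)+CdA'\big(\mathcal E_B(g)+\mathcal E_{B'}(g)\big).$$
The second term vanishes in (I). In (II), $d$ and the degrees are bounded. Summing proves (P). ∎

## 7. The lower bound

By (7), typical paths have capacity at least of order $\sqrt N$. We show that a short path cannot have this much capacity.

Let $\kappa^*$ be the capacity defined using $S^*$ in place of $S$, so that $\kappa\le\kappa^*$. Let $\mathcal B$ be generated by the labelled graph $G(p_0)$ and the base points. Given $\mathcal B$, the other labels are independent and uniform on $(p_0,1]$.

**Lemma 10.** *There is a $\mathcal B$-measurable $\Xi$ with $\mathbb E\Xi\le C$ such that, when $|W|\ge\eta n$, every union of blobs $U$ with $|U|\le\eta n$ satisfies*
$$\mathbb E[\kappa^*(U)\mid\mathcal B]\le\Xi\,\eta^2|U| .$$

*Proof.* Build the forest of Section 6 with $R=W\cup U$ in place of $W$. Assign each vertex to the first vertex of $R$ on its forest path to $R$. Let $g$ be the indicator of the vertices assigned to $U$. Then $g=1$ on $U$ and $\sum_{S^*}g^2\le|U|/\ell$. Only links contribute to $\mathcal E(g)$.

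Replace the labels at most $p_0$ inside $R$ by independent uniform labels on $(p_0,1]$, and regard all edges inside $R$ as links. This changes neither $g$ nor $\mathcal E(g)$. The conditional law of the labels is now invariant under permutations of $R$.

Let $V^R(p)$ be the set of vertices connected to $R$ in $G(p)$. By this symmetry, and then by conditioning on the label of each potential link,
$$\mathbb E[\mathcal E(g)\mid\mathcal B]\le\frac{2|U|}{|R|}\,\mathbb E\Big[\sum_{f\text{ link}}c_f\Bigm|\mathcal B\Big]\le\frac{2|U|}{\eta n}\int_{p_0}^1c(p)\,\mathbb E\big[|V^R(p)|^2\mid\mathcal B\big]\,dp .$$

For $X\subset R$, let $V_X$ be the set reached in $G(p)$ by paths that start in $X$ and contain no other vertex of $R$. Then $V^R(p)=V_W\cup V_U$ and $V_W\subset V(p)$. Since $|U|\le|W|$, the symmetry shows that $|V_U|$ is stochastically dominated by $|V_W|$. Hence
$$\mathbb E[|V^R(p)|^2\mid\mathcal B]\le4\,\mathbb E[|V(p)|^2\mid\mathcal B].$$
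The claimed inequality therefore holds with
$$\Xi=C+\frac CN\int_{p_0}^1c(p)\,\mathbb E[|V(p)|^2\mid\mathcal B]\,dp .$$

In (I), $|V(p)|=n$ and $\int_0^1c(p)\,dp\le1/n$, so $\Xi\le C$. In (II), write $p=p_0+y\eta/n$, so that $c(p)=e^{-y/d}/d$. Every vertex of $V(p)$ lies in a component of size at least $\ell$. By (2), (R1) and (R2), $\mathbb E|V(p)|^2\le C(\eta n)^2(1+y)^2$. Integrating gives $\mathbb E\Xi\le C$. ∎

Choose $u$ uniformly in $S^*$, and let $\gamma=[u,1]$. Let $U(\gamma)$ be the union of the blobs that $\gamma$ meets, and let $B_v$ denote the blob of $v$.

**Small volume implies small capacity.** Condition on $\mathcal B$ and $u$, and fix a path $\pi$ from $u$ to $1$. The quantity $\kappa^*(U(\pi))$ is nondecreasing in the conductances and does not depend on those of $\pi$. By (T3), the probability of $\pi\subset T$ given the labels is nonincreasing in the conductances off $\pi$.

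Harris's inequality, applied to the labels off $\pi$, shows that these two quantities are negatively correlated. Sum over $\pi$, and use Lemma 10 and Markov's inequality. For $s\le\eta n\le|W|$ we get
$$\mathbb P\big(|U(\gamma)|\le s,\ \kappa^*(\gamma)>k\mid\mathcal B\big)\le\Xi\,\eta^2s/k.\tag{16}$$

**Short length implies small volume.** Fix $v$, and condition on the vertex set $B_v$ and the labels inside it. The remaining labels are independent. For a path $\pi$ from $v$ to $1$, let $Y_\pi$ be the sum, over the vertices $y\in\pi\setminus B_v$, of the size of the component of $y$ in $G(p_0)[V\setminus B_v]-E(\pi)$.

Then $|U(\pi)\setminus B_v|\le Y_\pi$, and $Y_\pi$ has conditional mean at most $|\pi|/\eta$ by (R1). The same Harris argument gives
$$\mathbb P\big(|[v,1]|\le r,\ |U([v,1])\setminus B_v|>s\mid B_v\big)\le\frac r{\eta s}.$$
Given the labels and $T$, on $\{|S^*|\ge cN\}$ the probability that $u=v$ is at most $\mathbf 1_{v\in W}/(cN\ell)$. Since $\mathbb E|W|\le CN\ell$, summing over $v$ gives
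$$\mathbb P\big(|\gamma|\le r,\ |U(\gamma)\setminus B_u|>s\big)\le\frac{Cr}{\eta s}+o(1).\tag{17}$$

**Conclusion.** Let $r=o(\sqrt N/\eta)$. Choose $s$ and $k$ with
$$\eta r+\log N\ll\eta^2s\ll k\ll\sqrt N .$$
By (10), (17), and (16) with $2s$ in place of $s$,
$$\mathbb P(|\gamma|\le r,\ \kappa^*(\gamma)>k)\to0 .$$
This remains true when $u$ is uniform in $S$, because $|S|\ge|S^*|/3$ whp. For that choice of $u$, Lemma 9 and (7) give $\kappa^*(\gamma)\ge\kappa(\gamma)>k$ whp.

Hence $\operatorname{diam}T>r$ whp for every $r=o(\sqrt N/\eta)$. This is the lower bound of Theorem 1. ∎

## 8. The upper bound

Call a link *marked* if its label is at most $p_{I+1}$. For a marked link $f=aa'$ put
$$\nu(f)=w_{\omega_f}(a)+w_{\omega_f}(a'),$$
and put $\nu=0$ on all other edges. We first bound graph length by $\nu$-length. We then verify the hypotheses of Proposition 5, with $S$ from Lemma 9 and $M=|S|\asymp N$.

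### Step 1: reduction to the $\nu$-diameter

Let $Y$ count the edges that lie on cycles of $G(p_0)$ or of one of $H_0,\dots,H_I$. Lemma 3(c) and Lemma 6 give $Y=O_{\mathbb P}(I/\eta)$. If an edge of $G(p_{I+1})$ is neither a link nor in $F$, its fundamental cycle in $F$ lies in one of these graphs.

Take a path $\pi$ in $G(p_{I+1})[V_{I+1}]$ and remove its marked links. A remaining segment, with ends $a$ and $b$, lies within the vertex set of one cell. Its edge set is the sum modulo two of the $F$-path from $a$ to $b$ and the fundamental cycles of its non-forest edges. So each of its edges belongs to $P_a\cup P_b$ or is counted by $Y$.

For ends of marked links use (14). For the two ends of $\pi$ use $|P_a|\le r_*$, which follows by splitting $P_a$ into layers. This gives $|\pi|\le\nu(\pi)/\eta+2r_*+Y$. By (13) and Lemma 6(c), whp
$$\operatorname{diam}T\le\eta^{-1}\operatorname{diam}_\nu T+4r_*+Y\le\eta^{-1}\big(\operatorname{diam}_\nu T+\sqrt N\big).\tag{18}$$

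### Step 2: conditions (i) and (iii)

Fix $\delta>0$. Let $\mathcal H$ be the event that $\mathcal G_I$ holds and
$$|V_{j+1}|\le v_j:=C^{j+1}\eta n/\delta\qquad\text{for all }j\le I.$$
For large $C$, Lemma 8 with $k=0$ and Markov's inequality give $\mathbb P(\mathcal H)\ge1-\delta-o(1)$. The remaining estimates are made on $\mathcal H$.

As $p$ increases to $p_{I+1}$, each pair in $V(p)$ becomes a link at rate at most $1/(1-p)\le2$. Count only links that arrive while $\mathcal G_j$ holds and $|V(p)|\le v_j$. Lemma 8 gives, with new constants $C_k$,
$$\mathbb E\Big[\mathbf 1_{\mathcal H}\sum_{p_j<\omega_f\le p_{j+1}}\nu(f)^k\Big]\le C_kv_j\int_{p_j}^{p_{j+1}}\mathbb E[\mathbf 1_{\mathcal G_j}\Sigma_k(p)]\,dp\le\frac{C_k^{j+1}N}{\delta}\qquad(k\ge1).\tag{19}$$

In (II), the edges in this sum have $c_f\le1$, and $c_f\le\exp(-1.1^j/d)$ for $j\ge1$. Summing (19) with $k=1$ gives $\sum_fc_f\nu(f)=O_{\mathbb P}(N)$. In (I) the same holds because $\nu\le2$ and $\mathbb E\sum_ec_e\le n/2$. This proves (i), after increasing $A=O_{\mathbb P}(1)$.

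Put $\Theta=N^{1/100}$. Since $I=O(\log\log N)$, (19) with $k=200$ shows that $\max\nu\le\Theta$ whp. Every marked link has $\nu(f)\ge2$ and $c_f\ge\exp(-C\log^3N)$. This proves (iii).

### Step 3: each cell has few marked links

Let $Q$ be the cell of a big blob $B$, and put $Q_j=Q\cap V_j$. The set $Q_{j+1}\setminus Q_j$ lies in components of $H_j$ that are joined to $Q_j$ by edges of label at most $p_{j+1}$.

Given $\mathcal F_j$, these edges are independent of $H_j$. On $\mathcal G_j$, their number is binomial with mean at most $6\sigma_j|Q_j|$, by (11). Lemma 3(a) gives, on $\mathcal G_j$,
$$\mathbb E\big[e^{t|Q_{j+1}|}\mid\mathcal F_j\big]\le e^{121t|Q_j|}\qquad(0\le t\le\eta^2/200).$$

Iterate this, starting from $t=121^{-I-1}\eta^2/200$. When $|B|\le C\eta^{-2}\log N$, as in (10), we obtain
$$\mathbb E\big[\mathbf 1_{\mathcal G_I}e^{t|Q_{I+1}|}\mid\mathcal F_0\big]\le e^{\eta^2|B|/200}\le N^C .$$
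So whp $|Q_{I+1}|\le\eta^{-2}(\log N)^C$ for all of the $O(N)$ cells.

Stop the process in $p$ when $Q\cap V(p)$ exceeds this bound or $|V(p)|$ exceeds $v_I$. Until then, marked links meeting $Q$ have total intensity at most
$$2(p_{I+1}-p_0)\,\eta^{-2}(\log N)^C\,v_I=N^{o(1)}.$$
A Poisson tail bound shows that whp every cell contains at most $\Theta$ ends of marked links, counted with multiplicity.

### Step 4: condition (ii)

Let $a$ be an end of a marked link $f$, lying in the cell $Q$ with base point $o$. By (1) and (14),
$$c_f\nu(f)\,(g(a)-g(o))^2\le\nu(f)^2\mathcal E_Q(g).$$
Sum over all such ends, using Step 3 and $c_f\le1$. This gives
$$\sum_am(a)(g(a)-\bar g)^2\le2\Theta^3\mathcal E(g)+2\Theta^2\sum_{o\in S^*}(g(o)-\bar g)^2.\tag{20}$$

It remains to pass from $S^*$ to $S$. Condition on the base points and the labelled graph $G(p_0+1/\beta)$, which determine $S$. Consider a big blob whose base point is not in $S$. The probability that it has no edge of label at most $p_0+(\log\Theta)/\beta$ to a blob of $S$ is at most
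$$\exp\big(-\ell^2|S|(\log\Theta-1)/\beta\big)\le N^{-cd}\le N^{-2}.$$
The last inequality holds for large $K$, since $c$ is independent of $K$.

So whp every $o\in S^*\setminus S$ has such an edge $f$ from its blob to the blob of some $o'\in S$. This edge is a marked link, because $d\log\Theta\le\log^3N$, and it has $c_f^{-1}\le d\Theta$. If $Q,Q'$ are the two cells, (1) and (14) give
$$(g(o)-g(o'))^2\le d\Theta^2\big(\mathcal E_Q(g)+\mathcal E_f(g)+\mathcal E_{Q'}(g)\big).$$
By Step 3, each cell is used at most $\Theta$ times. With (P), we get
$$\sum_{o\in S^*}(g(o)-\bar g)^2\le\big(2d\Theta^3+(2\Theta+1)A\big)\mathcal E(g).$$
The right side of (20) is therefore at most $O_{\mathbb P}(d\Theta^5)\,\mathcal E(g)$, simultaneously for all $g$. Since $d\Theta^5=N^{1/20+o(1)}$, condition (ii) holds whp.

As $\delta$ was arbitrary, Proposition 5 gives $\operatorname{diam}_\nu T=O_{\mathbb P}(\sqrt N)$. By (18), $\operatorname{diam}T=O_{\mathbb P}(\sqrt N/\eta)$. This completes the proof of Theorem 1. ∎
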